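\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\otil}{\widetilde{O}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\aff}{aff}

\begin{document}
\title{How Much Reweighting Do $\ell_\infty$ and $\ell_1$ Regression Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ene and Vladu solve $\ell_\infty$ and $\ell_1$ regression in $m$ variables to accuracy $\eps$ with $O(m^{1/3}\log(1/\eps)/\eps^{2/3}+\log m/\eps^2)$ linear system solves, each in a newly weighted matrix. We give a deterministic algorithm that makes $O((m/\eps)^{1/3})$ solves, with no logarithmic factors, and uses only $\lceil\log_2\log_2(2/\eps)\rceil$ different matrices.

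More generally, $k$ matrices and $O\big(m^{1/3}\eps^{-\frac13\cdot\frac{2^k}{2^k-1}}\big)$ solves suffice. For every fixed $k$ and all $\eps\ge m^{-1/2}$, this is optimal up to a constant factor among deterministic algorithms that access the input through weighted least squares. We also determine the optimal trade-off for all smaller $\eps$. Finally, we show that randomization can move most solves into a preprocessing stage, after which fewer than $m^{1/3}$ are needed per instance.
\end{abstract}

\section{Introduction}

Minimizing the $\ell_\infty$ or $\ell_1$ norm over an affine subspace is as general as linear programming, whereas minimizing a weighted $\ell_2$ norm takes one linear system solve. Iteratively reweighted least squares (IRLS) bridges this gap by solving a sequence of problems of the second kind, with weights that adapt to the solutions seen so far.

Building on the maximum flow algorithm of Christiano et al.~\cite{CKMST11} and its extension by Chin et al.~\cite{CMMP13}, Ene and Vladu~\cite{EV19} gave an IRLS method that reaches accuracy $\eps$ after
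\[
O\left(\frac{m^{1/3}\log(1/\eps)}{\eps^{2/3}}+\frac{\log m}{\eps^2}\right)
\]
iterations. Every iteration changes the weights and then solves a system in the resulting matrix. These two operations have different costs. A new matrix calls for a new factorization or preconditioner, while a further solve with an old matrix can be much cheaper.

In this paper we count the two operations separately and reduce both counts. We then show that the resulting trade-off cannot be improved by deterministic methods of this kind. In particular, the rate $m^{1/3}\eps^{-2/3}$ is exactly what is achievable with \emph{no} reweighting. A single change of weights lowers it to $m^{1/3}\eps^{-4/9}$.

\subsection{Main Theorem}

The input is a matrix $A\in\R^{n\times m}$, a vector $b$ in its column span, an accuracy $\eps\in(0,1)$ and a target $M>0$. As in~\cite{EV19}, the \emph{$\ell_p$ decision problem} asks us either to return $x$ with $Ax=b$ and $\|x\|_p\le(1+\eps)M$, or to certify that $\min_{Ax=b}\|x\|_p\ge(1-\eps)M$. A \emph{solve} is the solution of one system in a matrix $ADA^\top$, with $D$ positive diagonal, together with multiplications by $A$ and $A^\top$. Let $a_j=1-2^{-j}$ and
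\begin{equation}\label{eq:Tk}
T_k(m,\eps)=\min\left\{m,\ \min_{1\le j\le k}\left(\frac{m^{a_j+k-j}}{\eps}\right)^{\frac{1}{3a_j+2(k-j)}}\right\}.
\end{equation}
The term $j=k$ equals $m^{1/3}\eps^{-1/(3a_k)}$. It attains the minimum whenever $\eps\ge m^{-1/2}$ (Appendix~\ref{app:Tk}).

\begin{theorem}\label{thm:upper}
For every $k\ge1$ and $p\in\{1,\infty\}$, a deterministic algorithm solves the $\ell_p$ decision problem using at most $k$ different matrices $ADA^\top$ and
\[
O\left(\min\left\{m^{1/3}\eps^{-\frac13\cdot\frac{2^k}{2^k-1}},\ k\,T_k(m,\eps)\right\}\right)
\]
solves. The hidden constant is absolute.
\end{theorem}

Some special cases are listed below. The last row uses the term $j=1$ of \eqref{eq:Tk}.
\begin{center}
\begin{tabular}{ll}
\toprule
Matrices & Solves\\
\midrule
$1$ (namely $AA^\top$) & $O(m^{1/3}\eps^{-2/3})$\\
$2$ & $O(m^{1/3}\eps^{-4/9})$\\
$3$ & $O(m^{1/3}\eps^{-8/21})$\\
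$\lceil\log_2\log_2(2/\eps)\rceil$ & $O(m^{1/3}\eps^{-1/3})$\\
$\lceil\log_2(2/\eps)\rceil$ & $O(m^{1/2}\log(2/\eps))$\\
\bottomrule
\end{tabular}
\end{center}

Our algorithms, like those of~\cite{EV19}, learn about the input only through \emph{weighted projections}. Given weights $w>0$ and a point $q$, such a query returns $\arg\min_{Ax=b}\sum_iw_i(x_i-q_i)^2$, at the cost of one solve. In this model Theorem~\ref{thm:upper} is tight.

\begin{theorem}\label{thm:lower}
Let $k\ge1$, $\eps\le1/10$ and $p\in\{1,\infty\}$. Suppose a deterministic algorithm solves the $\ell_p$ decision problem, accesses $(A,b)$ only through weighted projections, and uses at most $k$ different weight vectors, which it may choose adaptively and reuse in any order. Then it makes $\Omega(T_k(m,\eps)/k^2)$ projections on some input.
\end{theorem}

Thus for every fixed $k$ the complexity is $\Theta(T_k(m,\eps))$, over the whole range of $\eps$. It also follows that, for $\eps\ge m^{-1/2}$, reaching $O((m/\eps)^{1/3})$ solves requires $(1-o(1))\log_2\log(1/\eps)$ matrices as $\eps\to0$.

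Our last result shows that, with randomization, the cube root does not limit the number of \emph{sequential} solves.

\begin{theorem}\label{thm:sketch}
For every $N\ge1$ there is a randomized algorithm that first makes $N$ non-adaptive solves in $AA^\top$, which do not depend on $(b,M,\eps)$. It then solves any fixed instance of the $\ell_\infty$ or $\ell_1$ decision problem, with probability at least $1-1/m$, using $O\big(1+\sqrt{m/N}\,\log(2m)/\eps\big)$ further solves in $AA^\top$.
\end{theorem}

For example, $t$ instances that share the matrix $A$ cost $\otil\big(1+(m/(t\eps^2))^{1/3}\big)$ solves each on average, where $\otil$ hides logarithmic factors.

\paragraph{Scope.}
We count solves and matrices, in exact real arithmetic. Unlike in~\cite{EV19}, the right-hand sides of our systems vary. An iteration of the algorithm behind Theorem~\ref{thm:upper} also performs $O(m)$ scalar operations and solves two explicit convex programs. These do not involve $A$, and their number of variables is at most of the order of the number of solves. The algorithm behind Theorem~\ref{thm:sketch} solves explicit convex programs of size $O(mN)$. For growing $k$ our upper and lower bounds differ by a factor $O(k^3)$. We do not determine the total number of solves that randomized algorithms need.

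\subsection{Relation to Previous Work}

Carmon et al.~\cite{CJJJLST20} obtain $\otil(m^{1/3}\eps^{-2/3})$ solves by accelerating a ball optimization oracle. Jambulapati, Liu and Sidford~\cite{JLS22} use Lewis weights to replace $m$ by the dimension $d$ of the feasible subspace, and Ene, Nguyen and Vladu~\cite{ENV25} give an IRLS method with the same dependence on $d$. Interior point methods need $\otil(\sqrt m)$ or $\otil(\sqrt d)$ solves~\cite{Ren88,LS14}. All these methods change the matrix in every iteration.

Theorem~\ref{thm:upper} improves the dependence on $\eps$ from $\eps^{-2/3}$ to $\eps^{-1/3}$. It therefore beats the $\sqrt m$ bound for all $\eps\gg m^{-1/2}$, rather than only for $\eps\gg m^{-1/4}$. The bounds in terms of $d$ are randomized, and they use fewer solves than ours when $d$ is much smaller than $m$. Deterministic algorithms with few matrices cannot match them, since our hard instances have dimension at most one more than the number of queries.

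The work closest to our case $k=1$ concerns matrix games. Karmarkar, O'Carroll and Sidford~\cite{KOS26a} solve $\ell_2$-$\ell_1$ games to accuracy $\eta$ with $\otil(\eta^{-2/3})$ matrix-vector products; see~\cite{KOS26b} for randomized and parallel algorithms. Applied to the projection matrix, their result gives our bound for $k=1$ up to logarithmic factors. Kornowski and Shamir~\cite{KS24} prove a nearly matching lower bound for these games. Neither result addresses changes of weights. Reusing a factorization is an old idea, going back at least to Karmarkar's partial updates~\cite{Kar84}. Recent examples are lazy Hessians~\cite{DCJ23} and inverse maintenance for $\ell_\infty$ regression~\cite{AJK24}.

Our algorithm combines Douglas--Rachford splitting~\cite{LM79} with a form of width reduction~\cite{CKMST11}. It maintains an approximate version of the classical inequality for analytic centers~\cite{Son86}. Its doubly exponential accuracy schedule resembles the one used for batched bandits~\cite{PRCS16}. The lower bound is a resisting oracle~\cite{NY83} that, as in~\cite{KS24}, reveals one primal and one dual direction per query. It keeps its witnesses bounded by a walk of the kind used in discrepancy theory~\cite{LM15}.

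\section{Preliminaries}

\subsection{Basic Notation}

Scalar operations act on vectors coordinate-wise. For $w\in\R^m_{>0}$ we write $W$ for the corresponding diagonal matrix, $\ip{x,y}_w=\ip{x,Wy}$ and $\|x\|_w^2=\ip{x,x}_w$. Let $Q=[-1,1]^m$.

Throughout, $K\subseteq\R^m$ is a nonempty affine subspace with direction space $L$, and $\Pi_w(q)$ is the point of $K$ closest to $q$ in $\|\cdot\|_w$. It is the unique $x\in K$ with $W(q-x)\perp L$. The linear map $Pq=\Pi_w(q)-\Pi_w(0)$ is the $w$-orthogonal projection onto $L$. For $K=\{x:Ax=b\}$ we have $\Pi_w(q)=q+W^{-1}A^\top\phi$, where $AW^{-1}A^\top\phi=b-Aq$. In the upper bounds we rescale $b$ so that $M=1$.

\subsection{Proof Technique}

Run Douglas--Rachford splitting on $K$ and $Q$ for $T$ steps with uniform weights. The average iterate lies in $K$, and it misses $Q$ by $d/T$, where $d$ is the total displacement of the method. If $K$ meets $Q$, then $\|d\|_2^2=O(m)$. So only $O(m/(\eps T)^2)$ coordinates can have an error above $\eps$. When a coordinate reaches this level, we spend one solve to learn its column of $P$, and from then on we enforce its constraint exactly. The two costs balance at $T^3=m/\eps^2$.

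Now suppose we already have a \emph{central} point of accuracy $\delta$, and want accuracy $\delta'$. Measure each coordinate in units of its current slack. Centrality puts every solution within $\ell_1$ distance $O(m)$, hence within squared $\ell_2$ distance $O(m/\delta)$. Moreover, errors of $\delta'/\delta$ units are harmless, because mixing in the old point removes them. The balance becomes $T^3=m\delta/\delta'^2$. We run the splitting on a logarithmic barrier for the cube, so that the average iterate is again central and the argument can be repeated.

\subsection{Approximate Solutions and Infeasibility Certificates}

A \emph{separator} is an affine function that vanishes on $K$ and is positive on $Q$. It certifies that $\min_{x\in K}\|x\|_\infty>1$. The \emph{cube problem} asks for a separator or a point $x\in K$ with $\|x\|_\infty\le1+\eps$. Solving it settles the $\ell_\infty$ decision problem.

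The $\ell_1$ problem reduces to the cube problem by duality. If $0\in K$, then any $\Pi_w(0)$ reveals this and there is nothing to do. Otherwise let $K^\circ=\{y:\ip{y,x}=1\text{ for all }x\in K\}$.

\begin{lemma}\label{lem:dual}
Suppose $0\notin K$.
\begin{enumerate}
\item We have $K^{\circ\circ}=K$ and $\min_{x\in K}\|x\|_1\cdot\min_{y\in K^\circ}\|y\|_\infty=1$.
\item Given $\Pi_w(0)$, a projection onto $K^\circ$ with weights $1/w$ costs one projection onto $K$ with weights $w$.
\item An answer to the cube problem for $K^\circ$ yields an answer to the $\ell_1$ decision problem for $K$.
\end{enumerate}
\end{lemma}

The proof is routine and appears in Appendix~\ref{app:dual}. In the upper bounds it now suffices to treat the cube problem.

\section{The Algorithm}\label{sec:alg}

The algorithm works in phases, each with a single weight vector. The following object is passed from one phase to the next.

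\begin{defn}
An \emph{anchor of accuracy $\delta\in(0,1]$} is a pair $(c,h)$, where $c\in K$ satisfies $\|c\|_\infty\le1+\delta$, and $h$ is an affine function vanishing on $K$, such that the slacks $s_i=1+2\delta-|c_i|$ satisfy
\begin{equation}\label{eq:anchor}
\sum_{i=1}^m\frac{|u_i-c_i|}{s_i}\le5m+h(u)\qquad\text{for all }u\in Q.
\end{equation}
We also admit the \emph{initial anchor} $c=0$, $h=0$, $\delta=1$. It meets every requirement except possibly $c\in K$.
\end{defn}

Given an anchor of accuracy $\delta$ and a target $0<\delta'\le\delta$, put $w=1/s^2$ and
\begin{gather*}
T=\min\left\{\Big(\frac{m\delta}{\delta'^2}\Big)^{1/3},\Big(\frac{m\delta}{\delta'}\Big)^{1/2}\right\}\ge1,\qquad
\tau=\frac{\delta'}{4\delta},\qquad B=1+\tau\delta,\\
\rho=\frac{\tau T}{2},\qquad \theta=\min\Big\{\frac3\delta,2\rho\Big\},\qquad \gamma=\frac{5\theta}{T},\qquad
\varphi(z)=-\log(B^2-z^2)\quad(|z|<B).
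\end{gather*}

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Algorithm} \textsc{Refine}$(c,h,\delta,\delta')$

\smallskip
Start with $d=0\in\R^m$, $\Lambda=0$, $J=0$ and the affine function $H=\theta h$. While $\Lambda<T$:
\begin{enumerate}
\item Let $S=\{i:|d_i|\ge\rho s_i\}$. If $|S|+J>60\,\theta m/\rho^2$, \textbf{return} $H$.
\item If no $x\in K$ has $|x_i|\le1$ for all $i\in S$, \textbf{return} a separator.
\item For $i\notin S$, let $z_i\in(-B,B)$ solve $z_i+\gamma s_i^2\varphi'(z_i)=c_i+d_i$, and let $q_i=2z_i-c_i-d_i$.
\item Compute
\[
x=\arg\min_{x\in K}\ \frac1{2\gamma}\sum_{i\notin S}w_i(x_i-q_i)^2+\sum_{i\in S}\varphi(x_i).
\]
Set $z_i=x_i$ for $i\in S$. Let $r=x-z$ and $g=\varphi'(z)+Wr/\gamma$.
\item Let $\lambda=\min\{1,\rho/\|r/s\|_\infty\}$, with $\lambda=1$ if $r=0$. Add $\lambda r$ to $d$, add $\lambda$ to $\Lambda$, and add the function $u\mapsto\gamma\lambda\ip{g,x-u}$ to $H$. If $\lambda<1$, increase $J$ by one.
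\end{enumerate}
Let $\bar x=\sum_t\lambda_tx_t/\Lambda$, where $t$ ranges over the iterations. \textbf{Return} $c'=(1-\tau)\bar x+\tau c$ and $h'=4H/(3\gamma\Lambda)$. If the input was the initial anchor, take $c'=\bar x$ instead.
\end{minipage}}
\end{center}

\paragraph{Basic properties.}
The equation in Step 3 has a unique solution because $\varphi'$ increases from $-\infty$ to $\infty$. Since Step 2 was passed and $B>1$, the objective in Step 4 is finite somewhere on $K$. It is strictly convex with compact sublevel sets, so the minimizer exists. The gradient of the objective at $x$ is $g$, so $g\perp L$. Hence $H$ always vanishes on $K$.

We have $r_i=0$ for $i\in S$, so $d_i$ never changes after $i$ enters $S$, and $S$ only grows. An iteration changes $d_i$ by at most $\rho s_i$. Therefore at all times
\begin{equation}\label{eq:dbound}
|d_i|\le2\rho s_i\qquad\text{for all }i.
\end{equation}

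\begin{lemma}\label{lem:impl}
\textsc{Refine} can be implemented with projections $\Pi_w$ for the single weight vector $w=1/s^2$. It needs one projection at the start, two per iteration, and one per coordinate that belongs to $S$ in some execution of Step 2.
\end{lemma}
\begin{proof}
Compute $\Pi_w(0)$ once. When Step 2 first sees a coordinate $i\in S$, compute the $i$th column of $P$. Thus the principal submatrix $P_{SS}$ is known. As $P$ is an orthogonal projection for a diagonal inner product, $\{x_S:x\in K\}=\Pi_w(0)_S+\mathrm{Im}(P_{SS})$. So Step 2 is a linear program in $|S|$ variables. If it is infeasible, Farkas' lemma gives a separator that depends only on the coordinates in $S$.

For Step 4, set $q_i=0$ on $S$ and compute $p=\Pi_w(q)$. Since $g\perp L$, the minimizer satisfies $x=\Pi_w(x-\gamma W^{-1}g)$, and $x-\gamma W^{-1}g$ agrees with $q$ outside $S$. Hence $x=p+P\xi$ for some $\xi$ supported on $S$. For points of this form,
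\[
\sum_{i\notin S}w_i(x_i-q_i)^2=\|p-q\|_w^2+\ip{\xi,P\xi}_w-\sum_{i\in S}w_ix_i^2,
\qquad x_S=p_S+P_{SS}\xi_S .
\]
So $\xi$ is found by a convex program in $|S|$ variables with known data. A second projection gives $x=\Pi_w(q+\xi)$.
\end{proof}

\section{The Algorithm Analysis}\label{sec:analysis}

For $u\in Q$ and $z\in(-B,B)^m$ let
\[
\Psi(u,z)=\sum_{i=1}^m\left(\frac{B-u_i}{B-z_i}+\frac{B+u_i}{B+z_i}\right).
\]
This function is positive and convex in $z$. Since $\varphi'(z)=\frac1{B-z}-\frac1{B+z}$, we have
\begin{equation}\label{eq:psi}
\ip{\varphi'(z),z-u}=\Psi(u,z)-2m .
\end{equation}
The whole analysis rests on one inequality.

\begin{lemma}\label{lem:pot}
After any number of iterations, with $S=\{i:|d_i|\ge\rho s_i\}$, every $u\in Q$ satisfies
\[
\gamma\sum_t\lambda_t\Psi(u,z_t)+\frac{\rho^2}{4}\big(|S|+J\big)\ \le\ 2\gamma m\Lambda+5\theta m+H(u).
\]
\end{lemma}
\begin{proof}
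Consider one iteration, and let $d$ be the displacement at its start. Outside $S$ we have $\gamma\varphi'(z_i)=w_i(c_i+d_i-z_i)$, and on $S$ we have $r_i=0$. Hence $\gamma\ip{\varphi'(z),r}=\ip{r,c+d-z}_w$. Using $x=z+r$ and \eqref{eq:psi},
\begin{align*}
\gamma\ip{g,x-u}
&=\gamma\ip{\varphi'(z),z-u}+\gamma\ip{\varphi'(z),r}+\ip{r,z+r-u}_w\\
&=\gamma\big(\Psi(u,z)-2m\big)+\ip{r,d+r}_w-\ip{r,u-c}_w .
\end{align*}
Since $\lambda\le1$,
\[
\lambda\ip{r,d+r}_w\ge\tfrac12\|d+\lambda r\|_w^2-\tfrac12\|d\|_w^2+\tfrac\lambda2\|r\|_w^2 .
\]
If $\lambda<1$, then $\lambda\|r\|_w^2\ge\lambda\|r/s\|_\infty^2\ge\rho^2$. Multiply the identity by $\lambda$ and sum over the iterations. With $d$ now denoting the current displacement, we get
\begin{equation}\label{eq:sum}
H(u)-\theta h(u)\ge\gamma\sum_t\lambda_t\Psi(u,z_t)-2\gamma m\Lambda+\tfrac12\rho^2J+\tfrac12\|d\|_w^2-\ip{d,u-c}_w .
\end{equation}

To bound the last term, let $\alpha_i=|d_i|/s_i$ and $\beta_i=|u_i-c_i|/s_i$. Then $\alpha_i\le2\rho$ by \eqref{eq:dbound}, and $\beta_i\le3/\delta$ because $s_i\ge\delta$. So we have both $\alpha_i\beta_i\le2\rho\beta_i$ and $\alpha_i\beta_i\le\alpha_i^2/4+\beta_i^2\le\alpha_i^2/4+(3/\delta)\beta_i$. Thus $\alpha_i\beta_i\le\alpha_i^2/4+\theta\beta_i$, and \eqref{eq:anchor} gives
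\[
\ip{d,u-c}_w\le\tfrac14\|d\|_w^2+\theta\big(5m+h(u)\big).
\]
Substituting this into \eqref{eq:sum} and using $\|d\|_w^2\ge\rho^2|S|$ proves the claim.
\end{proof}

\begin{lemma}\label{lem:correct}
\textsc{Refine} returns either a separator or an anchor of accuracy $\delta'$ with $c'\in K$.
\end{lemma}
\begin{proof}
Suppose it returns in Step 1. Then $\Lambda<T$, so $2\gamma m\Lambda+5\theta m\le15\theta m<\frac{\rho^2}{4}(|S|+J)$. By Lemma~\ref{lem:pot}, $H>0$ on $Q$, so $H$ is a separator. Step 2 was treated in Lemma~\ref{lem:impl}.

Suppose now that the loop ends. Then $\Lambda\ge T$, so $\gamma\Lambda\ge5\theta$. Let $\bar z=\sum_t\lambda_tz_t/\Lambda$. Lemma~\ref{lem:pot} and convexity give
\begin{equation}\label{eq:central}
\Psi(u,\bar z)\le3m+\frac{H(u)}{\gamma\Lambda}\qquad\text{for all }u\in Q .
\end{equation}
Also $\bar x-\bar z=d/\Lambda$, so $|\bar x_i-\bar z_i|\le\tau s_i$ by \eqref{eq:dbound}. Clearly $c'\in K$. We claim that for both choices of sign,
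\begin{equation}\label{eq:newc}
\pm c_i'\le1+\delta'-\tfrac34(B\mp\bar z_i).
\end{equation}
If $c'=(1-\tau)\bar x+\tau c$, then
\[
\pm c_i'\le\pm(1-\tau)\bar z_i+\tau(s_i+|c_i|)=(1-\tau)B+\tau(1+2\delta)-(1-\tau)(B\mp\bar z_i).
\]
The claim follows because $(1-\tau)B+\tau(1+2\delta)\le1+3\tau\delta\le1+\delta'$ and $\tau\le1/4$. For the initial anchor we have $\delta=1$ and $s_i=3$, so $\pm c_i'\le\pm\bar z_i+3\tau=1+\delta'-(B\mp\bar z_i)$.

By \eqref{eq:newc}, $\|c'\|_\infty\le1+\delta'$. It remains to check \eqref{eq:anchor} for the new slacks $s_i'=1+2\delta'-|c_i'|$. Suppose $c_i'\ge0$; the other case is symmetric. Then \eqref{eq:newc} gives $s_i'\ge\delta'+\frac34(B-\bar z_i)$. For $u\in Q$ we have $u_i-c_i'\le s_i'$ and $c_i'-u_i\le\delta'+(B-u_i)$. Therefore
\[
\frac{|u_i-c_i'|}{s_i'}\le1+\frac43\cdot\frac{B-u_i}{B-\bar z_i}.
\]
Summing over $i$ and applying \eqref{eq:central} bounds the total by $m+\frac43\Psi(u,\bar z)\le5m+h'(u)$.
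\end{proof}

\begin{lemma}\label{lem:count}
\textsc{Refine} makes $O\big(\min\{(m\delta/\delta'^2)^{1/3},(m\delta/\delta')^{1/2}\}\big)$ projections.
\end{lemma}
\begin{proof}
At most $T+1$ iterations have $\lambda=1$. The test in Step 1 bounds the number of other iterations, and the size of $S$ in Step 2, by $60\,\theta m/\rho^2+1$. By Lemma~\ref{lem:impl} it suffices to show that $\theta m=O(\rho^2T)$. Recall that $\rho=\delta'T/(8\delta)$. If $T^3=m\delta/\delta'^2$, then $\theta m\le3m/\delta=192\rho^2T$. If $T^2=m\delta/\delta'$, then $\theta m\le2\rho m=16\rho^2T$.
\end{proof}

\section{Scheduling the Phases}\label{sec:phases}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Starting from the initial anchor, we call \textsc{Refine} with accuracies $1=\delta_0\ge\delta_1\ge\dots\ge\delta_k$, skipping any phase whose target is $1$. We stop when a separator is found or the accuracy is at most $\eps$. By Lemma~\ref{lem:correct} this solves the cube problem with at most $k$ weight vectors. We give one schedule for each of the two bounds. Both use the identity $2a_j-a_{j-1}=1$, where $a_0=0$.

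For the first bound, let $X=\eps^{-1/a_k}$ and $\delta_j=\min\{1,2^{k-j}X^{-a_j}\}$, so that $\delta_k=\eps$. Whenever $\delta_j<1$ we have $\delta_{j-1}/\delta_j^2\le2X\cdot2^{-(k-j)}$. By Lemma~\ref{lem:count} the costs of the phases are bounded by a geometric series with sum $O((mX)^{1/3})$.

For the second bound, let $T=T_k(m,\eps)\ge m^{1/3}$. If $T=m$, then $m+1$ unweighted projections determine $K$. Otherwise, for some $j$,
\[
\eps=(m/T^3)^{a_j}(m/T^2)^{k-j}.
\]
Take $\delta_i=(m/T^3)^{a_i}$ for $i\le j$, so that $m\delta_{i-1}/\delta_i^2=T^3$. If $T^2\le m$, then $\delta_j\le\eps$ and we are done. If not, continue with $\delta_i=\delta_{i-1}m/T^2$ for $j<i\le k$, so that $m\delta_{i-1}/\delta_i=T^2$ and $\delta_k=\eps$. By Lemma~\ref{lem:count} each phase costs $O(T)$ projections.

The $\ell_1$ case follows from Lemma~\ref{lem:dual}.
\end{proof}

\section{The Matching Lower Bound}\label{sec:lower}

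We prove Theorem~\ref{thm:lower} through a distinguishing problem.

\begin{lemma}\label{lem:dist}
Let $\eps\le1/10$, $\bar T=T_k(m,10\eps)$ and $T=\lfloor\bar T/(1000k^2)\rfloor$. No deterministic algorithm that makes at most $T$ projections, with at most $k$ weight vectors, distinguishes $\min_{K}\|x\|_\infty\le1$ from $\min_{K}\|x\|_\infty\ge1+5\eps$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
An $\ell_\infty$ algorithm run with $M=1+2\eps$ distinguishes the two cases. By Lemma~\ref{lem:dual}, so does an $\ell_1$ algorithm run on $K^\circ$ with $M=1/(1+2\eps)$, and simulating it at most doubles the number of projections. Finally, the exponents of $1/\eps$ in \eqref{eq:Tk} are at most $2/3$, so $\bar T\ge T_k(m,\eps)/10^{2/3}$.
\end{proof}

The rest of this section proves Lemma~\ref{lem:dist}. The case $T=0$ is trivial, so assume $T\ge1$. We use twice the fact that a vertex of the intersection of a box with $t$ hyperplanes has at most $t$ coordinates strictly between their bounds.

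\subsection{A Bounded Walk}

\begin{lemma}\label{lem:walk}
Let $|I|\ge16T$, and let $\omega\in\R^I$ start at $0$. Consider at most $T$ rounds. In each round we are given at most $3T$ homogeneous linear equations and must choose a solution $f\in[-1,1]^I$ with $\|f\|_2^2\ge|I|/2$. Then $\omega$ is replaced by $\omega+\alpha f$ for some $0\le\alpha\le1/(4\sqrt T)$. We can choose the vectors $f$ so that $\|\omega\|_\infty\le3/4$ throughout.
\end{lemma}
\begin{proof}
We additionally require that $f\perp\omega$, and that $f_i=0$ whenever $|\omega_i|>1/2$. The second requirement keeps $\|\omega\|_\infty\le3/4$. The first keeps $\|\omega\|_2^2\le|I|/16$, so the second concerns at most $|I|/4$ coordinates. The remaining coordinates are subject to at most $3T+1\le|I|/4$ equations. A vertex of the set of admissible $f$ thus has at least $|I|/2$ entries equal to $\pm1$.
\end{proof}

\subsection{The Adversary}

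\paragraph{Parameters.}
Note that $m^{1/3}\le\bar T\le m$. Let $\delta_0=1$, and for $1\le j\le k$ let
\begin{equation}\label{eq:rec}
\sigma_j=\frac12\max\Big\{\delta_{j-1},\frac{\bar T}{m}\Big\},\qquad
\delta_j=\delta_{j-1}\sqrt{\frac{m}{2\sigma_j\bar T^3}} .
\end{equation}
As long as $\delta_{j-1}\ge\bar T/m$, which holds for $j=1$, this gives $\delta_j=(m/\bar T^3)^{a_j}$. If the condition ever fails, then $m/\bar T^3<\bar T/m$, so $\bar T^2>m$, and every later step multiplies $\delta_j$ by $m/\bar T^2<1$. Thus the $\delta_j$ are nonincreasing and $\sigma_j\le1/2$. Moreover $\delta_k=(m/\bar T^3)^{a_j}(m/\bar T^2)^{k-j}$ for some $j\ge1$, so the definition of $\bar T$ gives $\delta_k\ge10\eps$.

Set aside the first coordinate. Among the others, choose disjoint blocks $I_{jl}$, for $1\le l\le j\le k$, each of size $2\mu$ with $\mu=\lfloor(m-1)/(2k^2)\rfloor\ge m/(8k^2)$. Then $\sigma_j\mu\ge\bar T/(16k^2)\ge62T$.

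\paragraph{Invariants.}
The adversary maintains an affine subspace $V$, a linear subspace $R$, vectors $x,y$, and a number $\Gamma>0$, such that:
\begin{enumerate}
\item[(I1)] For every past query $(w,q)$ with answer $a$, we have $a\in V$ and $W(q-a)\in R$. Moreover $R\perp p-x$ for all $p\in V$.
\item[(I2)] We have $x\in Q$ and $y\ge0$, and $x_i=1$ whenever $y_i\ne0$.
\item[(I3)] We have $\ip{y,p-x}=\Gamma$ for all $p\in V$.
\end{enumerate}
By (I1), all answers are correct both for $K=V$ and for $K=\aff(V\cup\{x\})$. The second subspace meets $Q$. By (I2) and (I3), every point $p$ of the first has $\ip{y,p}=\|y\|_1+\Gamma$, so $\|p\|_\infty\ge1+\Gamma/\|y\|_1$. It therefore suffices to keep $\Gamma/\|y\|_1\ge5\eps$.

Initially $x$ equals $1$ in the first coordinate, $1-\sigma_j$ on each $I_{jl}$, and $0$ elsewhere. We let $y$ be the first standard basis vector, $V=\{x+y\}$, $R=\{0\}$ and $\Gamma=1$. Each query adds one point to $V$ and one vector to $R$.

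\paragraph{When a new weight vector appears.}
Let $w^1,w^2,\dots$ be the weight vectors in order of first use. Just before answering the first query with $w^j$, the adversary opens \emph{stage $j$}. At this moment $x$ and all points of $V$ still equal $1-\sigma_j$ on the blocks $I_{jl}$, and $y$ vanishes there.

For each $l\le j$, split $I_{jl}$ into a light half and a heavy half according to the weights $w^l$. On each half, move $x$ to a vertex of the set of vectors in $[0,1]^\mu$ that have the same sum as $x$ and differ from $x$ by a vector orthogonal to $R$. This preserves (I1). There are at most $T$ equations, so on each half $x$ now has at least $\sigma_j\mu-T\ge\sigma_j\mu/2\ge16T$ zeros and at least $\mu/2-T\ge16T$ ones. Let $U_l$ be the set of zeros in the heavy half, and let $S_l$ be a set of $16T$ ones in the light half. Then
\begin{equation}\label{eq:order}
\max_{i\in S_l}w^l_i\le\min_{i\in U_l}w^l_i,\qquad
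\sqrt{|U_l||S_l|}\ge64T\chi_j,\qquad\text{where }\chi_j=\sqrt{\frac{\sigma_j\mu}{512T}} .
\end{equation}
Set $y$ equal to $Y_j=\Gamma/(16jT\sigma_j+\chi_j)$ on $S_1\cup\dots\cup S_j$. This preserves (I2). It decreases $\ip{y,p-x}$ by $16jT\sigma_jY_j$ for every $p\in V$, so (I3) holds with the new value $\Gamma=\chi_jY_j$.

\paragraph{Answering a query.}
Consider a query $(w,q)$ in stage $j$, with $w=w^l$. Call a vector \emph{free} if it is orthogonal to $R$ and to $y$, and $w$-orthogonal to $q-x$ and to $p-x$ for all $p\in V$. These are at most $2T+1\le3T$ linear conditions.

We run Lemma~\ref{lem:walk} on $U_l$ for the walk $x$, and on $S_l$ for the walk $y/Y_j-1$. It gives $f$ supported on $U_l$ and $f'$ supported on $S_l$ such that $f$ and $W^{-1}f'$ are free. Let $u=f/(8\sqrt T)$, and let $e$ be the positive multiple of $W^{-1}f'$ with $\|e\|_w=\|u\|_w$. Update
\[
V'=\aff\big(V\cup\{x+u+e\}\big),\qquad x'=x+2u,\qquad y'=y+\Gamma\,\frac{We}{\|e\|_w^2}.
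\]
The answer $a$ is the $w$-projection of $q$ onto $V'$, and $W(q-a)$ is added to $R$.

We check (I1). The old $R$ is orthogonal to $u$ and $e$, hence to $p-x'$ for all $p\in V'$. The new vector $W(q-a)$ is orthogonal to the direction space of $V'$. So it remains to show that it is orthogonal to $x'-(x+u+e)=u-e$. The vector $u-e$ is $w$-orthogonal to $q-x$ and to $V-x$, because $u$ and $e$ are free. It is $w$-orthogonal to $u+e$, because $\|u\|_w=\|e\|_w$. As $q-a$ lies in the span of these vectors, (I1) follows.

For (I3), note that $\ip{y',u}=0$, since $y'$ vanishes on $U_l$. For $p\in V$, freeness of $e$ gives $\ip{y',p-x'}=\ip{y,p-x}=\Gamma$. For the new point we get $\ip{y',e-u}=\ip{y,e}+\Gamma=\Gamma$.

For (I2) we verify the step lengths required by Lemma~\ref{lem:walk}. The walk $x$ moves by $f/(4\sqrt T)$. The walk $y/Y_j-1$ moves by $\chi_jf'/(\|u\|_w\|f'\|_{1/w})$, and \eqref{eq:order} gives
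\[
\|u\|_w\|f'\|_{1/w}\ge\|u\|_2\|f'\|_2\ge\frac{\sqrt{|U_l||S_l|}}{16\sqrt T}\ge4\sqrt T\,\chi_j .
\]
Hence $|x_i|\le3/4$ on $U_l$, and $0<y_i\le2Y_j$ on $S_l$. No other coordinate of $x$ or $y$ changes, so (I2) holds.

\subsection{The Remaining Gap}

During stage $j$ we have $\Gamma=\Gamma_j=\chi_jY_j$ and $\|y\|_1\le\nu_j$, where $\nu_0=\Gamma_0=1$ and $\nu_j=\nu_{j-1}+32jTY_j$. Since $\Gamma_{j-1}=(16jT\sigma_j+\chi_j)Y_j$, the ratio $E_j=\nu_j/\Gamma_j$ satisfies
\[
E_j=E_{j-1}+\frac{16jT}{\chi_j}\big(\sigma_jE_{j-1}+2\big).
\]
We show by induction that $E_j\le(1+j/k)/\delta_j$. This holds for $j=0$. For the inductive step we use $E_{j-1}\le2/\delta_{j-1}$, $1\le2\sigma_j/\delta_{j-1}$ and $\chi_j\ge\sqrt{\sigma_jm/T}/(64k)$. Together with \eqref{eq:rec} they give
\[
E_j-E_{j-1}\le\frac{96kT\sigma_j}{\chi_j\delta_{j-1}}
\le\frac{6144k^2T^{3/2}}{\delta_{j-1}}\sqrt{\frac{\sigma_j}{m}}
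\le\frac{6144k^2}{\delta_j}\Big(\frac{T}{\bar T}\Big)^{3/2}\le\frac1{k\delta_j}.
\]
As $\delta_j\le\delta_{j-1}$, the induction is complete. At all times, therefore, $\Gamma/\|y\|_1\ge\delta_k/2\ge5\eps$. This proves Lemma~\ref{lem:dist}.\qed

\section{Using Randomization to Reduce the Sequential Solves}\label{sec:sketch}

We use a sketch of $P$ to precondition a primal-dual method with extrapolation, in the style of~\cite{CP11}. All projections in this section are unweighted.

\begin{proof}[Proof of Theorem~\ref{thm:sketch}]
Let $G$ be an $m\times N$ standard Gaussian matrix, and compute $Z=PG/\sqrt N$. For $K=\{x:Ax=b\}$, this takes $N$ solves that do not involve $b$. For the $\ell_1$ problem, the projection onto the direction space of $K^\circ$ is $I-P-x_0x_0^\top/\|x_0\|_2^2$, where $x_0=\Pi(0)$. Its product with $G$ therefore costs one more solve. So it suffices to solve the cube problem given $Z$.

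The matrix deviation inequality~\cite{LMPV17} states that for a bounded set $\mathcal T\subset\R^m$ and $t\ge0$, with probability at least $1-e^{-t^2}$,
\[
\sup_{v\in\mathcal T}\Big|\|G^\top v\|_2-\sqrt N\|v\|_2\Big|\le C\Big(\mathbb E\sup_{v\in\mathcal T}\ip{g,v}+t\sup_{v\in\mathcal T}\|v\|_2\Big),
\]
where $g$ is a standard Gaussian vector and $C$ is absolute. Apply it to $\mathcal T=\{Py:\|y\|_1\le1\}$, the convex hull of $2m$ vectors of norm at most $1$. With probability at least $1-1/m$ we obtain, for some $\alpha=O(\sqrt{\log(2m)/N})$,
\[
\|Py\|_2\le\|Z^\top y\|_2+\alpha\|y\|_1\qquad\text{for all }y.
\]
Let $F=[I,-I]$, which maps the probability simplex in $\R^{2m}$ onto the unit $\ell_1$ ball. On the simplex consider the Bregman divergence
\[
\mathcal D(p,p')=\tfrac12\|Z^\top F(p-p')\|_2^2+\alpha^2\,\mathrm{KL}(p\,\|\,p').
\]
By Pinsker's inequality, $\|PF(p-p')\|_2^2\le4\mathcal D(p,p')$.

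Let $T=\lceil2\alpha\sqrt{m\log(2m)}/\eps\rceil$ and $\sigma=m/(\eps T)$. Start from $x_0=\Pi(0)$, the uniform distribution $p_0$, and $y_0=0$. For $t=1,\dots,T$ set
\[
\tilde x_t=x_{t-1}-\sigma Py_{t-1},\quad
p_t=\arg\max_p\big\{\ip{Fp,\tilde x_t}-2\sigma\mathcal D(p,p_{t-1})\big\},\quad
y_t=Fp_t,\quad x_t=x_{t-1}-\sigma Py_t .
\]
Each iteration takes one solve. For every $p$ in the simplex, optimality of $p_t$ gives
\[
\ip{Fp-y_t,\tilde x_t}\le2\sigma\big(\mathcal D(p,p_{t-1})-\mathcal D(p,p_t)-\mathcal D(p_t,p_{t-1})\big).
\]
For every $u\in K$,
\begin{align*}
\ip{y_t,\tilde x_t-u}
&=\frac{\|x_{t-1}-u\|_2^2-\|x_t-u\|_2^2}{2\sigma}-\frac\sigma2\|Py_t\|_2^2+\sigma\ip{Py_t,P(y_t-y_{t-1})}\\
&\le\frac{\|x_{t-1}-u\|_2^2-\|x_t-u\|_2^2}{2\sigma}+2\sigma\mathcal D(p_t,p_{t-1}).
\end{align*}
Let $\bar x\in K$ and $\bar y$ be the averages of the $\tilde x_t$ and the $y_t$. Add the two inequalities, average over $t$, and use $\|x_0-u\|_2\le\|u\|_2$. This yields
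\[
\ip{Fp,\bar x}\le f(u)+\frac{2\sigma}{T}\mathcal D(p,p_0),\qquad\text{where } f(u)=\ip{\bar y,u}+\frac{\eps}{2m}\|u\|_2^2 .
\]
If $Z^\top Fp=0$, then $\mathcal D(p,p_0)\le\alpha^2\log(2m)$, so the last term is at most $\eps/2$. By linear programming duality,
\[
\min_{\xi\in\R^N}\|\bar x-Z\xi\|_\infty=\max_{p:\,Z^\top Fp=0}\ip{Fp,\bar x}\le\min_{u\in K}f(u)+\frac\eps2 .
\]
The columns of $Z$ lie in $L$, so $\bar x-Z\xi\in K$. If the left side is at most $1+\eps$, we return the optimal such point. Otherwise $\min_Kf>1+\eps/2\ge\max_Qf$. The minimizer of $f$ on $K$ is $u_0=\Pi(-m\bar y/\eps)$. The function $u\mapsto\ip{\nabla f(u_0),u_0-u}$ vanishes on $K$, and on $Q$ it is at least $f(u_0)-f(u)>0$. So it is a separator.
\end{proof}

\appendix
\section{Deferred Proofs}

\subsection{Proof of Lemma~\ref{lem:dual}}\label{app:dual}

Let $x_0=\Pi_w(0)\ne0$. Then $K^\circ=\{y\in L^\perp:\ip{x_0,y}=1\}$, which has dimension $m-1-\dim K$. Hence $K^{\circ\circ}$ has the same dimension as $K$, and it contains $K$, so the two are equal. The product formula is linear programming duality.

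For the second part, the complement of $L^\perp$ in the $1/w$ inner product is $WL$. So the $1/w$-projection of $q$ onto $L^\perp$ is $q'=q-WPW^{-1}q$. Since $Wx_0\in L^\perp$ and $\ip{x_0,y}=\ip{Wx_0,y}_{1/w}$, the projection of $q$ onto $K^\circ$ is
\[
q'+\frac{1-\ip{x_0,q'}}{\|x_0\|_w^2}\,Wx_0 .
\]

For the third part, a point $y\in K^\circ$ with $\|y\|_\infty\le1+\eps$ certifies that $\|x\|_1\ge1/(1+\eps)\ge1-\eps$ for all $x\in K$. A separator for $K^\circ$ has the form $y\mapsto\beta-\ip{g,y}$ with $\beta>\|g\|_1$. Then $g/\beta\in K^{\circ\circ}=K$ and $\|g/\beta\|_1<1$.\qed

\subsection{The Value of $T_k$ for $\eps\ge m^{-1/2}$}\label{app:Tk}

Let $X=\eps^{-1/a_k}\ge1$, and let $T=(mX)^{1/3}$ be the term $j=k$ of \eqref{eq:Tk}. We have $X^{2a_k}=\eps^{-2}\le m$. This implies $T\le m$. It also implies $X^{2-3\cdot2^{-k}}\le m$, which is equivalent to $m/T^2\ge X^{-2^{-k}}$. For $j<k$ we have $a_k-a_j\ge(k-j)2^{-k}$, so
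\[
(m/T^3)^{a_j}(m/T^2)^{k-j}\ge X^{-a_j-(k-j)2^{-k}}\ge X^{-a_k}=\eps .
\]
This says that $T$ is at most the $j$th term of \eqref{eq:Tk}.\qed

\end{document}
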